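# A Sound and Complete Quantum Separation Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum separation logic QSL of Zhou, Barthe, Hsu, Ying and Yu reads separating conjunction as independence of quantum registers. It is known to be sound for almost surely terminating programs. We give a proof system over their full assertion language, 2-BID, that is sound and relatively complete for all quantum while-programs. This holds for partial and total correctness, in finite or countable dimension. We also determine which connectives completeness requires: a fragment containing the basic QSL assertions has a complete compositional proof system exactly when it has both implication and the entangled magic wand. In particular, basic QSL is incomplete, and no compositional rules can repair it. Finally, we show that every valid triple about a program follows from one local specification, and we find the exact side condition of the frame rule.

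## 1. Introduction

Separation logics use the logic of Bunched Implications (BI) [2] to describe resources that can be reasoned about separately. In probabilistic separation logic [3], two resources are separate when they are independent. Zhou, Barthe, Hsu, Ying and Yu [1] carried this idea over to quantum programs. In their logic QSL, the assertion $\phi*\psi$ describes a tensor product of states.

The main theorem of [1] says that a derivable triple is valid, provided that the program terminates almost surely on every input. It is proved for two assertion languages. The basic language, Res, is built from projections and uniformity by $\wedge$, $\vee$ and $*$. The full language, 2-BID, appears in the supplementary material of [1] and has four more connectives. We prove a converse, remove the termination hypothesis, and identify the fragments for which a converse is possible.

**Motivating Completeness.** Relative completeness is known for quantum logics whose assertions are observables [4] or subspaces [5], [6]. Independence is harder, since product states do not form a convex set. Uniformity already causes trouble. The quantum one-time pad outputs a uniform qubit although none of its four branches does, whereas the QSL rule for case statements asks each branch to establish the postcondition. The multi-qubit proof in [1] accordingly takes the one-qubit case from other logics.

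**Technical Challenges and Contributions.**

1. **Expressiveness.** Existential quantification over quantum variables is definable in 2-BID. With this quantifier, projections suffice to describe the graph of any quantum channel (Theorem 3.1). The modification operation of [1], which is only partially defined there, becomes total.

2. **Soundness and completeness.** Our system QSL⁺ derives exactly the valid triples, for every program (Theorem 4.1). The idea is to place a prediction of the output state in an auxiliary register. That the prediction is correct is a linear property, which can be proved branch by branch. That it satisfies the postcondition may be nonlinear, but concerns a register that the program never touches.

3. **Necessary connectives.** Among the sixteen fragments between Res and 2-BID, a complete compositional system exists for exactly the four that contain implication and the entangled wand (Theorem 5.1). The other twelve already fail on a loop-free program with one qubit.

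4. **Local reasoning.** One specification of a program yields all of its valid triples by structural rules, in arbitrarily large entangled contexts (Theorem 6.1). The two sufficient side conditions of the frame rule in [1] are instances of a single necessary and sufficient condition (Theorem 6.2).

**Applications.** Section 7 derives the encryption step of the one-time pad. It also shows that, in finite dimension, completeness covers every semialgebraic specification. Proofs not given in the main text are in the supplementary material.

## 2. Preliminaries

### 2.1. Basics of Quantum Information

Each variable has a separable Hilbert space of dimension at least two, with basis $|0\rangle,|1\rangle,\dots$. There are infinitely many variables of each dimension. A *register* is a finite list of distinct variables, and $XY$ is the union of registers $X$ and $Y$. A *copy* of $X$ is a disjoint register of the same type; we compare their states through the evident identification.

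A *state* on $X$ is a density operator of trace one. The set of states on $X$ is $\mathcal D(X)$, and $\rho|_S$ is the reduced operator on $S$. Limits are taken in trace norm.

Projections are identified with closed subspaces, with meet $\sqcap$ and join $\sqcup$. An *effect* is an operator $0\le A\le I$. A *quantum operation* is a completely positive, trace-non-increasing map, and a *channel* is a trace-preserving one. Operators and operations extend by the identity to larger registers.

### 2.2. Quantum Programs: Syntax and Semantics

We use the language of [1], [4]:

$$\begin{aligned}\mathbf C::={}&\mathbf{skip}\mid \mathbf C_1;\mathbf C_2\mid q:=|0\rangle\mid \bar q:=U[\bar q]\\ &\mid \mathbf{if}\ (\square m\cdot M[\bar q]=m\to\mathbf C_m)\ \mathbf{fi}\mid \mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ \mathbf C\ \mathbf{od}.\end{aligned}$$

Measurements are projective, with finitely many outcomes. A program denotes a quantum operation on $\mathsf{var}(\mathbf C)$, written $\rho\mapsto\mathbf C(\rho)$. The case statement denotes $\sum_m\mathbf C_m(M_m\rho M_m)$. A loop $\mathbf W$ with body $\mathbf C$ denotes

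$$\mathbf W=\sum_{n\ge0}\mathcal L_0\mathcal L_1^n,\qquad \mathcal L_0(\rho)=M_0\rho M_0,\qquad \mathcal L_1(\rho)=\mathbf C(M_1\rho M_1).$$

We say that $\mathbf C$ *terminates on* the state $\rho$ if $\operatorname{tr}\mathbf C(\rho)=1$. We use three standard facts.

- **(P1)** If $X\supseteq\mathsf{var}(\mathbf C)$, then $\mathbf C(\rho)|_X=\mathbf C(\rho|_X)$.
- **(P2)** If $\mathbf C$ terminates on $\rho$ and $Z\cap\mathsf{var}(\mathbf C)=\emptyset$, then $\mathbf C(\rho)|_Z=\rho|_Z$. Indeed, $\rho|_Z-\mathbf C(\rho)|_Z$ is positive and has trace zero.
- **(P3)** If $\mathbf C$ terminates on $\rho$, then it terminates on every state bounded by a multiple of $\rho$. Indeed, $\sigma\mapsto\operatorname{tr}\sigma-\operatorname{tr}\mathbf C(\sigma)$ is a positive linear functional.

### 2.3. Brief Review of Quantum BI Assertions

An *assertion* $\phi$ has a finite set $\mathsf{free}(\phi)$ of variables and denotes a set of states on them. For a state $\rho$ on a register containing $\mathsf{free}(\phi)$, we write $\rho\models\phi$ if $\rho|_{\mathsf{free}(\phi)}$ is in that set. The *entailment* $\phi\models\psi$ means that $\rho\models\phi$ implies $\rho\models\psi$ whenever both are defined.

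The formulas of 2-BID have the following semantics, given as "equivalent forms" in [1]. Put $A=\mathsf{free}(\phi)$ and $B=\mathsf{free}(\psi)$.

- A projection $P$ on $S$ holds if $\operatorname{supp}(\rho|_S)\subseteq P$. The identity projection on $S$ is written $\mathbf D[S]$.
- For finite-dimensional $S$, the atom $\mathbf U[S]$ holds if $\rho|_S=I/\dim S$.
- The constants $\top,\bot$ and the connectives $\wedge,\vee,\to$ are classical.
- $\phi\diamond\psi$ holds if $A\cap B=\emptyset$ and both $\phi$ and $\psi$ hold.
- $\phi*\psi$ holds if, in addition, $\rho|_{AB}=\rho|_A\otimes\rho|_B$.
- $\phi\mathrel{-\!*}\psi$ holds if $\rho|_{B\setminus A}\otimes\tau\models\psi$ for every $\tau\in\mathcal D(A)$ satisfying $\phi$.
- The *entangled wand* $\phi\mathrel{-\!\diamond}\psi$ holds if every $\pi\in\mathcal D(A\cup B)$ with $\pi|_{B\setminus A}=\rho|_{B\setminus A}$ and $\pi\models\phi$ satisfies $\psi$.

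The wands have free variables $B\setminus A$, and the other binary connectives have $A\cup B$. The fragment **Res** uses only atoms, $\top,\bot,\wedge,\vee$ and $*$.

An assertion is *CM* (closed under mixtures) if its set of states is convex. It is *closed* if that set is closed.

**Remark 2.1.** The main text of [1] also evaluates formulas on states that lack some of their free variables. This matters when $\vee$ occurs below $*$: framing $\{\top\vee\mathbf D[q]\}\,\mathbf{skip}\,\{\mathbf D[q]\}$ with $\mathbf D[r]$ would then be unsound. The soundness proof in [1] uses the clause for $*$ stated above, and so do we.

## 3. Ghost Variables in Quantum BI Logic

### 3.1. The Ghost Quantifier

The following is a quantifier form of Unruh's entangled ghost variables [7].

**Definition 3.1.** For a register $G$, the assertion $\exists G.\phi$ has free variables $\mathsf{free}(\phi)\setminus G$. It holds in $\rho$ if some state on $\mathsf{free}(\phi)\cup G$ satisfies $\phi$ and agrees with $\rho$ on $\mathsf{free}(\phi)\setminus G$.

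No extension of 2-BID is needed to express it. With $\neg\phi:=\phi\to\bot$, the clause for the entangled wand gives

$$\exists G.\phi\ \equiv\ \neg\big(\mathbf D[G]\mathrel{-\!\diamond}\neg\phi\big).\tag{1}$$

**Definition 3.2.** A class of assertions is *ghost-closed* if it contains all projections and is closed under $\wedge$, $\vee$, $\exists$ and type-preserving injective renaming $\phi[Y/X]$.

By (1), 2-BID is ghost-closed. So is Res extended with $\exists$. Arbitrary further atoms may be added to either, such as entropy bounds or conditional independence.

### 3.2. Graphs of Quantum Operations

**Theorem 3.1.** Let $\mathcal E$ be a channel from $X$ to a disjoint register $Y$. There are a fresh register $G$ and a projection $\Gamma_{\mathcal E}$ on $XYG$ such that:

1. if $\sigma\models\Gamma_{\mathcal E}$, then $\sigma|_Y=\mathcal E(\sigma|_X)$;
2. for every $\rho\in\mathcal D(X)$, some $\sigma\models\Gamma_{\mathcal E}$ has $\sigma|_{XY}=\rho\otimes\mathcal E(\rho)$.

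If $X$ and $Y$ are finite-dimensional, then so is $G$.

**Proposition 3.1.** Every ghost-closed class contains the following assertions.

1. *Equations.* Let $\mathcal E,\mathcal F$ be quantum operations with input registers $X,X'$ and the same output type. Then $[\mathcal E(X)\doteq\mathcal F(X')]$ holds iff $\mathcal E(\rho|_X)=\mathcal F(\rho|_{X'})$. We omit identity operations from the notation.
2. *Inequalities.* For effects $A,B$, the assertion $[A\lesssim B]$ holds iff $\operatorname{tr}(A\rho)\le\operatorname{tr}(B\rho)$.
3. *Modifications.* For $\phi$ in the class and a channel $\mathcal E$ on any register, $\phi[\mathcal E]$ holds iff $\mathcal E(\rho)\models\phi$.
4. *Positivity.* For a qubit $h$, the assertion $\mathsf{Pos}[h]$ holds iff $\langle1|(\rho|_h)|1\rangle>0$.

In items 1–3, finite-dimensional data need only finite-dimensional ghosts.

## 4. A Complete Separation Logic for Quantum Programs

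Fix a ghost-closed class of assertions.

### 4.1. Judgments and Validity

**Definition 4.1.** Let $\rho$ range over the states on a register containing the free variables of $\phi,\psi$ and the variables of $\mathbf C$.

- $\models_{\rm par}\{\phi\}\mathbf C\{\psi\}$ means: if $\rho\models\phi$ and $\mathbf C$ terminates on $\rho$, then $\mathbf C(\rho)\models\psi$.
- $\models_{\rm tot}\{\phi\}\mathbf C\{\psi\}$ means: if $\rho\models\phi$, then $\mathbf C$ terminates on $\rho$ and $\mathbf C(\rho)\models\psi$.

By (P1), the choice of register is immaterial. For almost surely terminating programs, both notions are the validity of [1]. Compare [8] for the probabilistic case.

### 4.2. Inference Rules for Program Constructs

Below, $\mathbf{if}$ is the case statement and $\mathbf W$ is the loop of Section 2.2. We put

$$\mathbf S:=\mathbf{if}\ M[\bar q]=0\to\mathbf{skip}\ \square\ 1\to\mathbf C\ \mathbf{fi},\qquad \Delta_M(\rho):=\sum_mM_m\rho M_m .$$

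The first four rules are those of [1], with the total modification of Proposition 3.1.

$$\text{Skip}\ \frac{}{\{\phi\}\mathbf{skip}\{\phi\}}\qquad \text{Init}\ \frac{}{\{\phi[q:=|0\rangle]\}\,q:=|0\rangle\,\{\phi\}}$$

$$\text{Unit}\ \frac{}{\{\phi[\bar q:=U[\bar q]]\}\,\bar q:=U[\bar q]\,\{\phi\}}\qquad \text{Seq}\ \frac{\{\phi\}\mathbf C_1\{\theta\}\quad\{\theta\}\mathbf C_2\{\psi\}}{\{\phi\}\mathbf C_1;\mathbf C_2\{\psi\}}$$

$$\text{If}\ \frac{\{P_m\}\mathbf C_m\{\psi\}\ \text{for all }m\quad\psi\in\mathrm{CM}}{\{\bigsqcup_m(M_m\sqcap P_m)\}\,\mathbf{if}\,\{\psi\}}\qquad \text{Meas}\ \frac{\{\phi\}\,\mathbf{if}\,\{\psi\}}{\{\phi[\Delta_M]\}\,\mathbf{if}\,\{\psi\}}$$

$$\text{Loop}\ \frac{\{\theta\}\mathbf S\{\theta\}\quad\theta\text{ closed}}{\{\theta\}\mathbf W\{\theta\wedge M_0\}}$$

$$\text{LoopT}\ \frac{\{\eta\}\mathbf S\{\eta[\mathcal T_\lambda]\}\quad \eta\models\theta\wedge[\varepsilon M_1\lesssim N_c]\quad\theta\text{ closed}}{\{\eta\}\mathbf W\{\theta\wedge M_0\}}$$

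- **Rules If and Meas.** The $P_m$ are projections on a common register containing $\bar q$. Rule If is the projective rule of [5], with a CM postcondition. Rule Meas lets us choose ghosts after the measurement, so that they can depend on its outcome. This is useful because a pure input is independent of every ghost.

- **Rules Loop and LoopT.** Closed invariants of the one-step program $\mathbf S$ come from the probabilistic logic of [9]. In LoopT, the *clock* $c$ is a variable outside $\mathsf{var}(\mathbf W)\cup\mathsf{free}(\theta)$. The parameters satisfy $0<\varepsilon\le1$ and $0\le\lambda<1$, and $N_c=I-|0\rangle\langle0|_c$. The channel $\mathcal T_\lambda$ on $c$ is
$$\mathcal T_\lambda(\tau)=\lambda\tau+(1-\lambda)\sum_n\langle n|\tau|n\rangle\,|n^-\rangle\langle n^-|,\qquad n^-=\max(n-1,0).$$
The clock runs down in the assertion only, and it bounds the probability that the loop is still running.

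### 4.3. Structural Rules

$$\text{Weak}\ \frac{\phi\models\phi'\quad\{\phi'\}\mathbf C\{\psi'\}\quad\psi'\models\psi}{\{\phi\}\mathbf C\{\psi\}}\qquad \text{Conj}\ \frac{\{\phi_1\}\mathbf C\{\psi_1\}\quad\{\phi_2\}\mathbf C\{\psi_2\}}{\{\phi_1\wedge\phi_2\}\mathbf C\{\psi_1\wedge\psi_2\}}$$

$$\text{Const}\ \frac{\{\phi\}\mathbf C\{\psi\}\quad\mathsf{free}(\mu)\cap\mathsf{var}(\mathbf C)=\emptyset}{\{\phi\wedge\mu\}\mathbf C\{\psi\wedge\mu\}}\qquad \text{UnCR}\ \frac{\{\phi\}\mathbf C\{\psi\}}{\{\phi[\mathcal E]\}\mathbf C\{\psi[\mathcal E]\}}$$

$$\text{Exists}\ \frac{\{\phi\}\mathbf C\{\psi\}\quad\mathsf{var}(\mathbf C)\cup\mathsf{free}(\psi)\subseteq\mathsf{free}(\phi)\setminus G}{\{\exists G.\phi\}\mathbf C\{\psi\}}$$

In UnCR, $\mathcal E$ is a channel on a register disjoint from $\mathsf{var}(\mathbf C)$. All of these rules except Exists are from [1].

The side condition of Exists is stronger than the classical one. To see why, let $\Phi$ be a Bell projection on $qg$. Then $\Phi$ entails $\mathbf D[q]*\mathbf D[r]$, but $\exists g.\Phi$ is just $\mathbf U[q]$, which does not.

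### 4.4. Soundness and Completeness

The system QSL⁺ consists of the rules above. Derivations for $\vdash_{\rm par}$ use Loop, and those for $\vdash_{\rm tot}$ use LoopT instead.

**Theorem 4.1 (Soundness and completeness).** Let the assertion language be 2-BID, or any other ghost-closed class. For every program $\mathbf C$, all assertions $\phi,\psi$, and $x\in\{\rm par,tot\}$,

$$\vdash_x\{\phi\}\mathbf C\{\psi\}\quad\Longleftrightarrow\quad\models_x\{\phi\}\mathbf C\{\psi\}.$$

A valid triple has a derivation with $O(|\mathbf C|)$ rule applications, where $|\mathbf C|$ is the size of the syntax tree. For $x=\rm tot$, a valid triple over finite-dimensional variables has such a derivation over finite-dimensional variables.

Completeness is relative in the sense of Cook [10]: true entailments are available as side conditions. Our derivations need "CM" and "closed" only for conjunctions of projections and equations, where both hold automatically.

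Since every valid triple is derivable, so is every triple certified by the soundness theorems of [1]. The theorem applies in particular to specifications in Res, with intermediate assertions drawn from 2-BID.

## 5. The Connectives Needed for Completeness

A *fragment* is obtained by adding to Res a subset of the connectives $\to,\ \diamond,\ \mathrel{-\!*},\ \mathrel{-\!\diamond}$.

**Definition 5.1.** A proof system is *compositional* if the following conditions hold.

1. Each rule instance preserves validity.
2. Suppose an instance concludes a triple about a sequential composition or a case statement. Then its premise triples concern that statement or its immediate subprograms. Moreover, replacing an immediate subprogram throughout by a program with the same variables gives another instance.

The definition permits auxiliary variables, infinitely many premises, and arbitrary side conditions on assertions. QSL⁺ is compositional, and so is QSL on loop-free programs.

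**Theorem 5.1.** For either notion of validity, a fragment has a complete compositional proof system if and only if it contains both $\to$ and $\mathrel{-\!\diamond}$. For the remaining fragments, completeness fails even for loop-free programs on one qubit.

The proof exhibits two programs that satisfy the same triples of the fragment but are distinguished by a third program run after them. Thus QSL over Res is incomplete, and remains so after adding any sound structural rules.

## 6. Local Reasoning

### 6.1. Small Specifications

Let $X\supseteq\mathsf{var}(\mathbf C)$. Take a fresh copy $Y$ of $X$ and a fresh qubit $h$. Let $\Pi(\sigma)=\langle0|_h\,\sigma\,|0\rangle_h$, an operation from $Yh$ to $Y$. Put $\mathsf{ok}=\mathsf{ok}_{\rm tot}=|0\rangle\langle0|_h$ and $\mathsf{ok}_{\rm par}=I_h$. Define

$$\mathsf{pre}(\mathbf C,X):=[\mathbf C(X)\doteq\Pi(Yh)]\wedge\mathsf{ok}_x,\qquad \mathsf{post}(X):=[X\doteq Y]\wedge\mathsf{ok}.\tag{2}$$

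Here $Y$ predicts the output, and $h$ predicts the probability of termination.

**Theorem 6.1 (Completeness of local reasoning).** Let $V=\mathsf{var}(\mathbf C)$, and let $r\notin V$ be an infinite-dimensional variable. Every valid triple $\{\phi\}\mathbf C\{\psi\}$ follows by the structural rules alone from the single valid triple

$$\{\mathsf{pre}(\mathbf C,Vr)\}\ \mathbf C\ \{\mathsf{post}(Vr)\}.$$

If $r$ is instead a qubit, the same holds for all valid triples whose free variables outside $V$ are finite-dimensional.

A program on $k$ qubits therefore has one specification on $2k+3$ free qubits that suffices in every qubit context.

### 6.2. The Exact Frame Rule

Let $A=\mathsf{free}(\phi)$, $B=\mathsf{free}(\psi)$ and $X=A\cup B\cup\mathsf{var}(\mathbf C)$. Call $\{\phi\}\mathbf C\{\psi\}$ *determined* if

$$\rho|_A=\rho'|_A\quad\Longrightarrow\quad\mathbf C(\rho)|_B=\mathbf C(\rho')|_B$$

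for all $\rho,\rho'\in\mathcal D(X)$ that satisfy $\phi$ and on which $\mathbf C$ terminates.

**Theorem 6.2.** Suppose $\models_x\{\phi\}\mathbf C\{\psi\}$. The following are equivalent.

1. The triple is determined.
2. $\models_x\{\phi*\mu\}\mathbf C\{\psi*\mu\}$ for every $\mu$ with $\mathsf{free}(\mu)\cap\mathsf{var}(\mathbf C)=\emptyset$.
3. $\models_x\{\phi*\mathbf U[r]\}\mathbf C\{\psi*\mathbf U[r]\}$ for one qubit $r\notin X$.

The rule Frame of [1] assumes either $B\cup\mathsf{var}(\mathbf C)\subseteq A$, or that $\psi$ is supported, meaning that at most one state on $B$ satisfies it. Each assumption implies condition 1. The triple

$$\{\mathbf D[p]\}\ q:=|0\rangle;\ p,q:=\mathrm{CNOT}[p,q]\ \{\mathbf D[q]\}$$

is determined and meets neither assumption.

## 7. Applications

### 7.1. Quantum One-Time Pad

The program $\mathbf{Enc}$ of [1] measures two key qubits $a,b$. On outcome $k$, its branch $\mathbf C_k$ applies the Pauli operator $U_k$ to $q$.

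Take a fresh qubit $y$. Let $P_k$ be the projection of Theorem 3.1 for the channel $\rho\mapsto U_k\rho U_k^\dagger$ from $q$ to $y$, and let $G$ collect the ghosts. The rules for unitaries and Weak give $\{P_k\}\mathbf C_k\{[q\doteq y]\}$. Applying If, Const, Weak and Exists gives

$$\Big\{\exists yG.\ \big(\textstyle\bigsqcup_k(M_k\sqcap P_k)\big)\wedge\mathbf U[y]\Big\}\ \mathbf{Enc}\ \{\mathbf U[q]\}.$$

For a message $\rho$, choose $\sigma_k\models P_k$ on $qyG$ with $\sigma_k|_q=\rho$. The state $\frac14\sum_k|k\rangle\langle k|_{ab}\otimes\sigma_k$ has $y$-marginal $\frac14\sum_kU_k\rho U_k^\dagger=I/2$. It is thus a witness that $\frac I4\otimes\rho$ satisfies the precondition. By Weak,

$$\vdash\{\mathbf U[a,b]*\mathbf D[q]\}\ \mathbf{Enc}\ \{\mathbf U[q]\}.$$

### 7.2. Quantitative Specifications

**Proposition 7.1.** The sets of states on a finite-dimensional register that are definable in 2-BID, using finite-dimensional variables only, are exactly the semialgebraic sets.

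Theorem 4.1 therefore covers approximate uniformity in trace distance, separability, entanglement, and energy bounds. The energy bound in the variational case study of [1], obtained there by a calculation outside the logic, can be stated as a postcondition.

## 8. Discussion and Related Work

### 8.1. Conditioning on Termination

A third reading of a triple requires $\mathbf C(\rho)/\operatorname{tr}\mathbf C(\rho)\models\psi$ whenever $\rho\models\phi$ and $\mathbf C(\rho)\ne0$. Theorem 4.1 has no analogue for it.

**Proposition 8.1.** Under this reading, no class of assertions containing uniformity has a complete compositional proof system.

### 8.2. Related Work

The closest completeness theorem is that of Su, Zhou, Feng and Ying [6], for heap-manipulating programs in finite dimension. Their assertions denote subspaces, and their $*$ separates domains, so they do not express independence or uniformity of mixed states. We do not treat allocation. Other logics that read separation as disentanglement include [11] and [12]. To our knowledge, no completeness theorem was known for the assertions of [1].

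Several quantum Hoare logics use sets of states or ensembles as assertions. Deng and Feng [13] prove completeness of an abstract system and soundness of a concrete one. Sun, Su, Bian and Wu [14] obtain completeness using infinite conjunctions and sums. Muroya, Chatterjee and Henzinger [15] give a relatively complete logic over ensembles. Our assertions are finite bunched formulas about density operators, with arbitrary projections as atoms, as in [1].

We build on several earlier ideas:

- Ghost variables, and their use for the one-time pad, are due to Unruh [7].
- The symmetric subspace serves as quantum equality in [16], [17].
- Definition (2) combines most general formulas [18] with prophecy variables [19].
- Theorem 6.1 is modelled on Yang's completeness theorem for the classical frame rule [20].
- Determinedness is a quantum counterpart of the relative tightness from which Jereb and Simpson derive the probabilistic frame rule [8].

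## 9. Conclusion

Over its full assertion language, quantum separation logic has a sound and relatively complete proof system for all programs. Implication and the entangled wand are exactly the connectives needed. Two questions remain.

1. Our derivations have few steps, but their projections can be as large as the semantics of the program. Which programs have proofs with succinct assertions?
2. Does completeness extend to allocation and indexed variables while $*$ continues to mean independence?

## References

[1] L. Zhou, G. Barthe, J. Hsu, M. Ying, N. Yu. A quantum interpretation of bunched logic for quantum separation logic. LICS 2021; arXiv:2102.00329.

[2] P. O'Hearn, D. Pym. The logic of bunched implications. Bull. Symbolic Logic 5, 1999.

[3] G. Barthe, J. Hsu, K. Liao. A probabilistic separation logic. POPL 2020.

[4] M. Ying. Floyd–Hoare logic for quantum programs. ACM TOPLAS 33, 2011.

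[5] L. Zhou, N. Yu, M. Ying. An applied quantum Hoare logic. PLDI 2019.

[6] B. Su, L. Zhou, Y. Feng, M. Ying. An interpretation of bunched logic for reasoning about heap-manipulating quantum programs. arXiv:2409.10153.

[7] D. Unruh. Quantum Hoare logic with ghost variables. LICS 2019.

[8] J. I. Jereb, A. Simpson. Safety, relative tightness and the probabilistic frame rule. MFPS 2025.

[9] G. Barthe, T. Espitau, M. Gaboardi, B. Grégoire, J. Hsu, P.-Y. Strub. An assertion-based program logic for probabilistic programs. ESOP 2018.

[10] S. Cook. Soundness and completeness of an axiom system for program verification. SIAM J. Comput. 7, 1978.

[11] X.-B. Le, S.-W. Lin, J. Sun, D. Sanán. A quantum interpretation of separating conjunction for local reasoning of quantum programs based on separation logic. POPL 2022.

[12] Y. Matsushita, K. Hirata, R. Wakizaka, E. D'Osualdo. RapunSL: Untangling quantum computing with separation, linear combination and mixing. POPL 2026.

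[13] Y. Deng, Y. Feng. Formal semantics of a classical-quantum language. Theoret. Comput. Sci. 913, 2022.

[14] X. Sun, X. Su, X. Bian, H. Wu. On the relative completeness of satisfaction-based quantum Hoare logic. arXiv:2405.01940.

[15] S. Muroya, K. Chatterjee, T. Henzinger. Noise-aware verification and synthesis of quantum programs. arXiv:2608.05807.

[16] D. Unruh. Quantum relational Hoare logic. POPL 2019.

[17] G. Barthe, J. Hsu, M. Ying, N. Yu, L. Zhou. Relational proofs for quantum programs. POPL 2020.

[18] G. Gorelick. A complete axiomatic system for proving assertions about recursive and non-recursive programs. Technical report, University of Toronto, 1975.

[19] M. Abadi, L. Lamport. The existence of refinement mappings. Theoret. Comput. Sci. 82, 1991.

[20] H. Yang. Local reasoning for stateful programs. PhD thesis, University of Illinois, 2001.

---

# Supplementary Material and Deferred Proofs

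## Appendix A. Ghost Variables, Deferred Proofs for Section 3

### A.1. Proof of Theorem 3.1

Choose a Stinespring isometry $T_0:\mathcal H_X\to\mathcal H_Y\otimes\mathcal H_e$ for $\mathcal E$. Here $e$ is a fresh variable, finite-dimensional if $X$ and $Y$ are. Let $R,R'$ be fresh copies of $X$, and put $G=ReR'$ and $K=\mathcal H_{YeR'}$. Let $T:\mathcal H_{XR}\to K$ be $T_0$ tensored with the identification of $R$ with $R'$. Define the closed subspace

$$\Gamma_{\mathcal E}=\{v\in\mathcal H_{XR}\otimes K:\ (T\otimes I)v\text{ is fixed by the swap on }K\otimes K\}.$$

If $\sigma$ is supported in $\Gamma_{\mathcal E}$, then $(T\otimes I)\sigma(T\otimes I)^\dagger$ is swap-invariant, so its two marginals agree. Since $T$ is an isometry, this says $T(\sigma|_{XR})T^\dagger=\sigma|_{YeR'}$. Tracing out $eR'$ gives item 1.

For item 2, let $\xi\in\mathcal H_{XR}$ purify $\rho$. The unit vector $\xi\otimes T\xi$ lies in $\Gamma_{\mathcal E}$, and its reduced state on $XY$ is $\rho\otimes\mathcal E(\rho)$. ∎

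### A.2. Proof of Proposition 3.1

*Equations.* Complete an operation $\mathcal E$ to a channel with one more output qubit:

$$\widehat{\mathcal E}(\rho)=\mathcal E(\rho)\otimes|0\rangle\langle0|+\big(\operatorname{tr}\rho-\operatorname{tr}\mathcal E(\rho)\big)\,|0\rangle\langle0|\otimes|1\rangle\langle1|.\tag{3}$$

For states $\rho,\rho'$, we have $\widehat{\mathcal E}(\rho)=\widehat{\mathcal F}(\rho')$ iff $\mathcal E(\rho)=\mathcal F(\rho')$. Give both channels the same fresh output register $Z$, and define

$$[\mathcal E(X)\doteq\mathcal F(X')]:=\exists Z.\big((\exists G.\Gamma_{\widehat{\mathcal E}})\wedge(\exists G'.\Gamma_{\widehat{\mathcal F}})\big).$$

By Theorem 3.1(1), the $Z$-marginal of any witness equals both $\widehat{\mathcal E}(\rho|_X)$ and $\widehat{\mathcal F}(\rho|_{X'})$. Conversely, suppose both equal $\tau$. Then $\rho|_{X\cup X'}\otimes\tau$ satisfies both conjuncts, by Theorem 3.1(2).

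*Inequalities.* For an effect $A$ on $X$, let

$$\mathcal M_A(\rho)=\operatorname{tr}((I-A)\rho)\,|0\rangle\langle0|+\operatorname{tr}(A\rho)\,|1\rangle\langle1|.$$

With fresh qubits $a,b$, define

$$[A\lesssim B]:=\exists ab.\big([\mathcal M_A(X)\doteq a]\wedge[\mathcal M_B(X)\doteq b]\wedge(I-|10\rangle\langle10|)_{ab}\big).$$

In a witness, the outcome $a=1,\ b=0$ has probability zero, so $\operatorname{tr}(A\rho)\le\operatorname{tr}(B\rho)$. Conversely, this inequality yields a distribution on two bits that has the required marginals and avoids $10$. Its tensor product with $\rho|_X$ is a witness.

*Modifications.* Let $X$ consist of $\mathsf{free}(\phi)$ and the variables of $\mathcal E$. With a fresh copy $Y$ of $X$, put

$$\phi[\mathcal E]:=\exists Y.\big([\mathcal E(X)\doteq Y]\wedge\phi[Y/X]\big).$$

The equation fixes the $Y$-marginal to be $\mathcal E(\rho|_X)$, and a product extension realizes it.

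*Positivity.* Let $c$ be infinite-dimensional, and let $A=\sum_{n\ge0}2^{-n}|n\rangle\langle n|$. The values of $\operatorname{tr}(A\tau)$ over states $\tau$ form the interval $(0,1]$. So we may take

$$\mathsf{Pos}[h]:=\exists c.[\mathcal M_{|1\rangle\langle1|}(h)\doteq\mathcal M_A(c)].\qquad∎$$

## Appendix B. Proof of Theorem 4.1

**Lemma B.1.** For a loop $\mathbf W$ with one-step program $\mathbf S$,

$$\mathbf W\circ\mathbf S=\mathbf W,\qquad \mathbf S^n=\sum_{k<n}\mathcal L_0\mathcal L_1^k+\mathcal L_1^n .$$

If $\mathbf W$ terminates on $\rho$, then each $\mathbf S^n(\rho)$ is a state on which $\mathbf W$ terminates. In that case $\mathcal L_1^n(\rho)\to0$ and $\mathbf S^n(\rho)\to\mathbf W(\rho)$.

*Proof.* The identities follow from $\mathbf S=\mathcal L_0+\mathcal L_1$, $\mathcal L_0^2=\mathcal L_0$ and $\mathcal L_1\mathcal L_0=0$. If $\mathbf W$ terminates on $\rho$, then

$$1=\operatorname{tr}\mathbf W(\mathbf S^n(\rho))\le\operatorname{tr}\mathbf S^n(\rho)\le1.$$

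Hence $\operatorname{tr}\mathcal L_1^n(\rho)=1-\sum_{k<n}\operatorname{tr}\mathcal L_0\mathcal L_1^k(\rho)\to0$, which gives both limits. ∎

### B.1. Soundness

We check that each rule preserves validity.

– **Skip, Init, Unit, Weak, Conj.** These are immediate, using Proposition 3.1(3) for Init and Unit.

– **Seq.** The program $\mathbf C_1;\mathbf C_2$ terminates on $\rho$ iff $\mathbf C_1$ terminates on $\rho$ and $\mathbf C_2$ terminates on $\mathbf C_1(\rho)$. Apply the premises in turn.

– **Const.** By (P2), the marginal on $\mathsf{free}(\mu)$ is unchanged.

– **UnCR.** The channel $\mathcal E$ preserves trace and commutes with $\mathbf C$. Apply the premise to $\mathcal E(\rho)$.

– **Exists.** A state $\rho\models\exists G.\phi$ and its witness $\sigma$ agree on $\mathsf{var}(\mathbf C)\cup\mathsf{free}(\psi)$. By (P1), so do $\mathbf C(\rho)$ and $\mathbf C(\sigma)$. Apply the premise to $\sigma$.

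– **Meas.** The case statement has the same output on $\rho$ and on $\Delta_M(\rho)$.

– **If.** Let $\rho$ satisfy the precondition. For each $m$ with $p_m=\operatorname{tr}(M_m\rho)>0$, put $\rho_m=M_m\rho M_m/p_m$. Since $M_m$ maps the precondition subspace into $P_m$, we have $\rho_m\models P_m$. The output is $\sum_mp_m\mathbf C_m(\rho_m)$. It has trace one iff each of these $\mathbf C_m$ terminates on $\rho_m$, which the premises guarantee when $x=\rm tot$. In that case it is a finite mixture of states satisfying $\psi$.

– **Loop.** Let $\rho\models\theta$, and suppose $\mathbf W$ terminates on $\rho$. By Lemma B.1 and the premise, every $\mathbf S^n(\rho)$ satisfies $\theta$. By closedness, so does the limit $\mathbf W(\rho)$. This limit is supported in $M_0$.

– **LoopT.** Let $\rho\models\eta$. Since $\mathcal T_\lambda$ commutes with $\mathbf S$, induction shows that $\mathcal T_\lambda^n\mathbf S^n(\rho)$ is a state satisfying $\eta$. Thus $\mathbf S^n(\rho)\models\theta$, and by (P2),

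$$\varepsilon\operatorname{tr}\big(M_1\mathbf S^n(\rho)\big)\le\operatorname{tr}\big(N_c\,\mathcal T_\lambda^n(\rho|_c)\big).$$

The right side tends to zero, because the clock almost surely reaches $0$ from every initial value. By Lemma B.1, $\mathcal L_0\mathbf S^n=\sum_{k\le n}\mathcal L_0\mathcal L_1^k$. Hence $\operatorname{tr}\mathbf W(\rho)\ge\operatorname{tr}(M_0\mathbf S^n(\rho))\to1$. So $\mathbf W$ terminates on $\rho$, and we conclude as for Loop. ∎

### B.2. Predictions

Fix $x$ and a valid triple $\{\phi\}\mathbf C\{\psi\}$. Let $X$ contain $\mathsf{var}(\mathbf C)$ and the free variables of $\phi,\psi$. In the notation of (2), set

$$\mu:=\begin{cases}\psi[Y/X]&\text{if }x=\rm tot,\\ \psi[Y/X]\vee\mathsf{Pos}[h]&\text{if }x=\rm par.\end{cases}$$

Regard the completion $\widehat{\mathbf C}$ from (3) as a channel from $X$ to $Yh$, so that $\Pi\circ\widehat{\mathbf C}=\mathbf C$.

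**Lemma B.2.**

1. The triple $\{\mathsf{pre}(\mathbf C',X)\}\mathbf C'\{\mathsf{post}(X)\}$ is valid for every program $\mathbf C'$ with variables in $X$.
2. If $\rho\in\mathcal D(X)$ satisfies $\phi$ and $\Pi(\sigma|_{Yh})=\mathbf C(\rho)$, then $\sigma\models\mathsf{ok}_x\wedge\mu$.
3. Let $X\subseteq\mathsf{free}(\alpha)$ and $G=\mathsf{free}(\alpha\wedge\mu)\setminus X$. From $\{\alpha\}\mathbf C\{\mathsf{post}(X)\}$, the structural rules derive $\{\exists G.(\alpha\wedge\mu)\}\mathbf C\{\psi\}$.

*Proof.* Observe that $\Pi(\sigma|_{Yh})$ has trace one iff $\sigma\models\mathsf{ok}$, and that it then equals $\sigma|_Y$.

(1) Let $\sigma$ satisfy the precondition. Then $\mathbf C'$ terminates on $\sigma$ iff $\sigma\models\mathsf{ok}$, which is given when $x=\rm tot$. In that case $\mathbf C'(\sigma|_X)=\sigma|_Y$. Now (P1) and (P2) give the postcondition.

(2) If $\mathbf C$ terminates on $\rho$, then $\sigma\models\mathsf{ok}$ and $\sigma|_Y=\mathbf C(\rho)$. Validity of the triple gives $\sigma\models\psi[Y/X]$. Otherwise $x=\rm par$ and $\sigma\models\mathsf{Pos}[h]$.

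(3) Rule Const gives $\{\alpha\wedge\mu\}\mathbf C\{\mathsf{post}(X)\wedge\mu\}$. This postcondition entails $\psi$, since $\mathsf{ok}$ excludes $\mathsf{Pos}[h]$ and the marginals on $X$ and $Y$ agree. Apply Weak and Exists. ∎

### B.3. Clocks

**Lemma B.3.** Let $\mathbf W$ be a loop with variables in $X$. There are a fresh clock $c$, parameters $\lambda,\varepsilon$, and an assertion $\kappa$ on $Xc$ such that:

1. $\models_{\rm tot}\{\kappa\}\mathbf S\{\kappa[\mathcal T_\lambda]\}$;
2. $\kappa\models[\varepsilon M_1\lesssim N_c]$;
3. if $\mathbf W$ terminates on $\rho\in\mathcal D(X)$, then $\rho\otimes\tau\models\kappa$ for some $\tau\in\mathcal D(c)$.

If $X$ is finite-dimensional, then $\kappa$ can be chosen to use only finite-dimensional variables.

*Proof. General case.* Take $c$ infinite-dimensional, $\lambda=0$ and $\varepsilon=1$. The operation

$$\mathcal N(\rho)=\sum_n\operatorname{tr}\big(\mathcal L_0\mathcal L_1^n(\rho)\big)\,|n\rangle\langle n|$$

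records the distribution of the number of iterations. Put $\kappa:=[\mathcal N(X)\doteq c]$.

Since $\operatorname{tr}\mathcal N(\rho)=\operatorname{tr}\mathbf W(\rho)$, the assertion $\kappa$ forces termination of $\mathbf W$, and hence of $\mathbf S$. From $\mathcal L_0^2=\mathcal L_0$ and $\mathcal L_1\mathcal L_0=0$ we get $\mathcal N\circ\mathbf S=\mathcal T_0\circ\mathcal N$. With (P1) and (P2), this proves item 1.

In a state $\sigma\models\kappa$, the probability of $c=0$ is $\operatorname{tr}(M_0\sigma)$, which proves item 2. For item 3, take $\tau=\mathcal N(\rho)$.

*Finite-dimensional case.* Let $Q=\ker(I-\mathbf W^*(I))$, where $\mathbf W^*$ is the dual map. Then $\mathbf W$ terminates on $\rho$ iff $\rho\models Q$. If $Q=0$, an unsatisfiable $\kappa$ works, so assume $Q\ne0$.

For $\rho\models Q$, Lemma B.1 shows that $\mathcal L_1(\rho)\le\mathbf S(\rho)$ is supported in $Q$ and that $\mathcal L_1^n(\rho)\to0$. So $\mathcal L_1$ preserves the finite-dimensional space of operators on $Q$, and has spectral radius below one there. Choose $\lambda$ strictly between that radius and one. For small $\varepsilon>0$, there is an effect $A$ with

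$$\operatorname{tr}(A\rho)=\varepsilon\sum_{n\ge0}\lambda^{-n}\operatorname{tr}\big(M_1\mathcal L_1^n(\rho)\big)\qquad\text{for all }\rho\models Q.$$

For these states, the first term gives $\varepsilon\operatorname{tr}(M_1\rho)\le\operatorname{tr}(A\rho)$. Shifting the index gives $\operatorname{tr}(A\,\mathbf S(\rho))\le\lambda\operatorname{tr}(A\rho)$.

Let $c$ be a qubit, and put $\kappa:=Q\wedge[A\lesssim N_c]$. The channel $\mathcal T_\lambda$ multiplies the probability of $c=1$ by $\lambda$, so items 1 and 2 follow. For item 3, take $\tau=|1\rangle\langle1|$. ∎

### B.4. Completeness

We show by induction on $\mathbf C$ that every valid triple $\{\phi\}\mathbf C\{\psi\}$ is derivable. Let $X=\mathsf{var}(\mathbf C)\cup\mathsf{free}(\phi)\cup\mathsf{free}(\psi)$, and use the notation of B.2.

**Atomic programs.** For $\mathbf{skip}$, validity says $\phi\models\psi$. For an initialization or a unitary, it says $\phi\models\psi[\mathbf C]$. Use the axiom and Weak.

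**Sequential composition.** Put

$$\theta:=\exists Y.\big(\phi[Y/X]\wedge[\mathbf C_1(Y)\doteq X]\big),$$

where $\mathbf C_1(Y)$ is the operation of $\mathbf C_1$ transported to $Y$. A state on $X$ satisfies $\theta$ iff it equals $\mathbf C_1(\rho)$ for some $\rho\models\phi$. Hence $\{\phi\}\mathbf C_1\{\theta\}$ and $\{\theta\}\mathbf C_2\{\psi\}$ are valid. Use the induction hypothesis and Seq.

**Case statement.** Apply Theorem 3.1 to each $\widehat{\mathbf C}_m$, with disjoint ghost registers whose union is $G_0$. On $XYhG_0$, define

$$P_m:=\Gamma_{\widehat{\mathbf C}_m}\sqcap\mathsf{ok}_x,\qquad P:=\bigsqcup_m(M_m\sqcap P_m).$$

By Theorem 3.1(1), $P_m\models\mathsf{pre}(\mathbf C_m,X)$. So $\{P_m\}\mathbf C_m\{\mathsf{post}(X)\}$ is valid by Lemma B.2(1), and derivable by induction. Since $\mathsf{post}(X)$ is CM, rule If gives $\{P\}\mathbf C\{\mathsf{post}(X)\}$. Lemma B.2(3) and Meas then give

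$$\{\beta[\Delta_M]\}\,\mathbf C\,\{\psi\},\qquad\text{where }\beta:=\exists YhG_0.(P\wedge\mu).$$

It remains to prove $\phi\models\beta[\Delta_M]$. Let $\rho\in\mathcal D(X)$ satisfy $\phi$, and define $p_m,\rho_m$ as in B.1. For $p_m>0$, Theorem 3.1(2) gives a state $\sigma_m\models\Gamma_{\widehat{\mathbf C}_m}$ with

$$\sigma_m|_{XYh}=\rho_m\otimes\widehat{\mathbf C}_m(\rho_m).$$

Extend $\sigma_m$ arbitrarily to the other ghosts. It satisfies $M_m$, because $\rho_m$ does. It also satisfies $\mathsf{ok}_x$: if $x=\rm tot$, then $\mathbf C$ terminates on $\rho$, so $\mathbf C_m$ terminates on $\rho_m$.

Therefore $\sigma=\sum_mp_m\sigma_m$ satisfies $P$. Moreover,

$$\sigma|_X=\Delta_M(\rho),\qquad\Pi(\sigma|_{Yh})=\sum_mp_m\mathbf C_m(\rho_m)=\mathbf C(\rho).$$

By Lemma B.2(2), $\sigma\models\mu$. Thus $\sigma$ witnesses $\Delta_M(\rho)\models\beta$, and Weak completes the derivation.

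**Loop.** Let $\mathbf C=\mathbf W$. By the preceding case and the induction hypothesis for the body, every valid triple about $\mathbf S$ is derivable.

Put $\theta:=\mathsf{pre}(\mathbf W,X)$, which is closed. The triple $\{\theta\}\mathbf S\{\theta\}$ is valid by (P1), (P2) and $\mathbf W\circ\mathbf S=\mathbf W$. For $x=\rm tot$, note that $\theta$ forces termination of $\mathbf W$, and hence of $\mathbf S$. Since $\mathbf W$ fixes every state supported in $M_0$, we also have $\theta\wedge M_0\models\mathsf{post}(X)$.

If $x=\rm par$, put $\eta:=\theta$ and apply Loop. If $x=\rm tot$, put $\eta:=\theta\wedge\kappa$ and apply LoopT. Its premises hold by Lemma B.3 and the validity of $\{\theta\}\mathbf S\{\theta\}$, since $c\notin\mathsf{free}(\theta)$.

In both cases Weak gives $\{\eta\}\mathbf W\{\mathsf{post}(X)\}$. Lemma B.2(3) then gives $\{\exists G.(\eta\wedge\mu)\}\mathbf W\{\psi\}$.

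Let $\rho\in\mathcal D(X)$ satisfy $\phi$. By Lemma B.2(2), $\rho\otimes\widehat{\mathbf W}(\rho)\models\theta\wedge\mu$. For $x=\rm tot$, tensor this state with the clock state of Lemma B.3(3). In both cases we obtain a witness for $\rho\models\exists G.(\eta\wedge\mu)$, and Weak finishes the derivation.

**Size and dimension.** Each case uses one derivation for each immediate subprogram and a bounded number of further rule applications. This gives the bound $O(|\mathbf C|)$. For $x=\rm tot$, the assertion $\mathsf{Pos}$ is never used, and every other construction preserves finite dimension. ∎

## Appendix C. Deferred Proofs for Sections 5 and 8

**Lemma C.1.** Let $\chi$ be a 2-BID formula without $\to$, and let $\pi,\omega$ be states on the same register. If $(1-t)\pi+t\omega\models\chi$ along a sequence $t\downarrow0$, then $\pi\models\chi$.

*Proof.* Use induction on $\chi$. Atoms and the product condition in $*$ are closed conditions. This settles atoms, $\wedge$, $\diamond$ and $*$. For $\vee$, pass to a subsequence along which one disjunct holds.

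Let $\chi=\phi\mathrel{-\!\diamond}\psi$ and $F=\mathsf{free}(\chi)$. Take $\nu\models\phi$ on $F\cup\mathsf{free}(\phi)$ with $\nu|_F=\pi|_F$, and put $\tau=\nu|_{\mathsf{free}(\phi)}$. The state

$$(1-t)\nu+t\,(\omega|_F\otimes\tau)$$

has marginals $((1-t)\pi+t\omega)|_F$ and $\tau$. It therefore satisfies $\psi$ along the sequence. By induction, $\nu\models\psi$.

For $\mathrel{-\!*}$, use the same argument with $\nu=\pi|_F\otimes\tau$. The displayed states are then products. ∎

Fix a qubit $q$. Let $\sigma^\sharp$ be the result of applying the NOT gate to $q$ in $\sigma$, with $\sigma^\sharp=\sigma$ if $q$ is absent. Call $\sigma$ *balanced* if $\operatorname{supp}\sigma^\sharp=\operatorname{supp}\sigma$.

The map $\sharp$ commutes with restriction, and the support of a state determines the supports of its marginals. So marginals of balanced states are balanced.

**Lemma C.2.** Let $\chi$ be a 2-BID formula that omits $\to$ or omits $\mathrel{-\!\diamond}$. For balanced $\sigma$, we have $\sigma\models\chi$ iff $\sigma^\sharp\models\chi$.

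*Proof.* Use induction on $\chi$. Projections depend only on supports. Uniformity and the product condition are invariant under a unitary on one variable. This settles the atoms and all connectives except the wands.

Let $\chi$ be a wand with antecedent $\phi$, consequent $\psi$ and free variables $F$. If $q\notin F$, then $\sigma|_F=\sigma^\sharp|_F$ and we are done. Assume $q\in F$.

For $\mathrel{-\!*}$, each state $\sigma|_F\otimes\tau$ is balanced, and $\sharp$ maps it to $\sigma^\sharp|_F\otimes\tau$. Apply the induction hypothesis to $\psi$.

For $\mathrel{-\!\diamond}$, the formula omits $\to$. By symmetry, it suffices to assume $\sigma\models\chi$ and prove $\sigma^\sharp\models\chi$. Take $\pi\models\phi$ on $F\cup\mathsf{free}(\phi)$ with $\pi|_F=\sigma^\sharp|_F$. Put $\tau=\pi|_{\mathsf{free}(\phi)}$ and

$$\pi_t=(1-t)\pi+t\,(\sigma^\sharp|_F\otimes\tau),\qquad0<t\le1 .$$

A state is supported in the tensor product of the supports of its marginals. Hence $\operatorname{supp}\pi_t=\operatorname{supp}(\sigma^\sharp|_F)\otimes\operatorname{supp}\tau$, and $\pi_t$ is balanced.

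The state $\pi_t^\sharp$ has marginals $\sigma|_F$ and $\tau$, so it satisfies $\psi$. By induction, $\pi_t\models\psi$. Lemma C.1 now gives $\pi\models\psi$. ∎

### C.1. Proof of Theorem 5.1

A fragment with both connectives is ghost-closed by (1), so Theorem 4.1 applies.

Consider any other fragment. Let $M$ be the computational measurement of a qubit. Let $R_p$ be the real rotation with $R_p|0\rangle=\sqrt{1-p}\,|0\rangle+\sqrt p\,|1\rangle$. Define

$$\begin{aligned}\mathbf B_p&:=\ q:=R_p[q];\ \mathbf{if}\ M[q]=0\to\mathbf{skip}\ \square\ 1\to\mathbf{skip}\ \mathbf{fi},\\ \mathbf F_p&:=\ \mathbf{if}\ M[q]=0\to\mathbf B_p\ \square\ 1\to\mathbf B_p\ \mathbf{fi},\\ \mathbf K&:=\ \mathbf{if}\ M[q]=0\to\mathbf B_{1/4}\ \square\ 1\to\mathbf{skip}\ \mathbf{fi}.\end{aligned}$$

Let $\rho$ be a state on any register containing $q$, and put $\rho_i=\langle i|_q\,\rho\,|i\rangle_q$. Then

$$\mathbf F_p(\rho)=|0\rangle\langle0|\otimes\big((1-p)\rho_0+p\rho_1\big)+|1\rangle\langle1|\otimes\big(p\rho_0+(1-p)\rho_1\big).$$

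So $\mathbf F_{1/3}(\rho)$ has support $\mathcal H_q\otimes\operatorname{supp}(\rho_0+\rho_1)$ and is balanced. Also, $\mathbf F_{2/3}(\rho)=\mathbf F_{1/3}(\rho)^\sharp$. By Lemma C.2, the programs $\mathbf F_{1/3}$ and $\mathbf F_{2/3}$ satisfy the same triples of the fragment, whatever auxiliary variables occur in them.

Now fix a compositional system. We claim that if it derives $\{\phi\}\,\mathbf F_{1/3};\mathbf K\,\{\psi\}$, then $\{\phi\}\,\mathbf F_{2/3};\mathbf K\,\{\psi\}$ is valid.

Use induction on the derivation, and replace $\mathbf F_{1/3}$ by $\mathbf F_{2/3}$ in its last rule instance. Premises about $\mathbf K$ are unchanged. Premises about $\mathbf F_{1/3}$ remain valid, as just shown. Premises about the composition remain valid by induction. The new instance preserves validity, which proves the claim.

On input $|0\rangle$, the program $\mathbf F_p;\mathbf K$ outputs a diagonal state in which $1$ has probability $p+(1-p)/4$. This is $1/2$ for $p=1/3$, and $3/4$ for $p=2/3$. Therefore

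$$\{|0\rangle\langle0|_q\}\ \mathbf F_{1/3};\mathbf K\ \{\mathbf U[q]\}$$

is valid but not derivable. ∎

### C.2. Proof of Proposition 8.1

For $0\le p<1$, let

$$\mathbf A_p:=\ q:=|0\rangle;\ q:=R_p[q];\ \mathbf{while}\ M[q]=1\ \mathbf{do}\ \mathbf{skip}\ \mathbf{od}.$$

This program denotes $1-p$ times the initialization of $q$. So all the $\mathbf A_p$ satisfy the same triples under conditioning. However,

$$\{\mathbf U[r]\}\ \mathbf{if}\ M[r]=0\to\mathbf A_p\ \square\ 1\to\mathbf{skip}\ \mathbf{fi}\ \{\mathbf U[r]\}$$

is valid exactly when $p=0$. The replacement argument of C.1, applied to $\mathbf A_0$ and $\mathbf A_{1/2}$, shows that the valid instance is not derivable. ∎

## Appendix D. Deferred Proofs for Sections 6 and 7

### D.1. Proof of Theorem 6.1

The small triple is valid by Lemma B.2(1). Write $V'r'$ for its copy of $Vr$. Let $Z=(\mathsf{free}(\phi)\cup\mathsf{free}(\psi))\setminus V$.

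We may assume that $r,V',r',h$ avoid $Z$, since UnCR with a swap, followed by Weak, renames them. Let $Z'$ be a fresh copy of $Z$, and put $X=VZ$ and $Y=V'Z'$.

Choose finitely many channels $\mathcal K_i$ from $Z$ to $r$ such that a trace-class operator on $VZ$ is determined by its images under the maps $\mathrm{id}_V\otimes\mathcal K_i$.

- If $r$ is infinite-dimensional, one isometric embedding suffices.
- If $r$ is a qubit and $Z$ is finite-dimensional, take the channels $\mathcal M_{A_i}$ of A.2, for effects $A_i$ that span the operators on $Z$.

Let $\mathcal E_i$ be the following channel on $ZrZ'r'$. It discards $r$ and $r'$, applies $\mathcal K_i$ from $Z$ to $r$ and from $Z'$ to $r'$, and reinitializes $Z$ and $Z'$. Since $\mathcal K_i$ commutes with $\mathbf C$ and with $\Pi$,

$$\mathsf{pre}(\mathbf C,X)\models\bigwedge_i\mathsf{pre}(\mathbf C,Vr)[\mathcal E_i].$$

By the choice of the $\mathcal K_i$,

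$$\bigwedge_i\mathsf{post}(Vr)[\mathcal E_i]\models\mathsf{post}(X).$$

So UnCR, Conj and Weak derive $\{\mathsf{pre}(\mathbf C,X)\}\mathbf C\{\mathsf{post}(X)\}$. Lemma B.2(3) then gives

$$\{\exists Yh.(\mathsf{pre}(\mathbf C,X)\wedge\mu)\}\ \mathbf C\ \{\psi\}.$$

By Lemma B.2(2), every $\rho\in\mathcal D(X)$ satisfying $\phi$ satisfies this precondition, with witness $\rho\otimes\widehat{\mathbf C}(\rho)$. Apply Weak. ∎

### D.2. Proof of Theorem 6.2

(1 ⇒ 2). Let $Z=\mathsf{free}(\mu)$ and $\rho\models\phi*\mu$. Suppose $\mathbf C$ terminates on $\rho$, which is automatic for $x=\rm tot$.

The register $Z$ avoids $A\cup\mathsf{var}(\mathbf C)$. It also avoids $B$. Otherwise, overwriting some $z\in Z\cap B$ in $\rho|_X$ with $|0\rangle$ and with $|1\rangle$ would give two inputs contradicting condition 1.

Let $E$ be an effect on $Z$, and put $p=\operatorname{tr}(E\rho)$. If $p>0$, define

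$$\rho_E=p^{-1}\operatorname{tr}_Z\big((I\otimes E)\,\rho|_{XZ}\big).$$

This is a state bounded by $p^{-1}\rho|_X$, so $\mathbf C$ terminates on it by (P3). Since $\rho|_{AZ}$ is a product, $\rho_E|_A=\rho|_A$. Condition 1 gives $\mathbf C(\rho_E)|_B=\mathbf C(\rho)|_B$, that is,

$$\operatorname{tr}_Z\big((I\otimes E)\,\mathbf C(\rho)|_{BZ}\big)=\operatorname{tr}(E\rho)\;\mathbf C(\rho)|_B .$$

If $p=0$, both sides vanish. Effects span the bounded operators on $Z$, so $\mathbf C(\rho)|_{BZ}=\mathbf C(\rho)|_B\otimes\rho|_Z$. This state satisfies $\psi*\mu$.

(2 ⇒ 3). Take $\mu=\mathbf U[r]$.

(3 ⇒ 1). Let $\rho,\rho'\in\mathcal D(X)$ satisfy $\phi$ and agree on $A$, and suppose $\mathbf C$ terminates on both. The state

$$\tfrac12\,\rho\otimes|0\rangle\langle0|_r+\tfrac12\,\rho'\otimes|1\rangle\langle1|_r$$

satisfies $\phi*\mathbf U[r]$, and $\mathbf C$ terminates on it. By condition 3, its output on $Br$ is a product. This forces $\mathbf C(\rho)|_B=\mathbf C(\rho')|_B$. ∎

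### D.3. Proof of Proposition 7.1

Each clause of Section 2.3 is first-order over the reals in the entries of the states. So definable sets are semialgebraic, by the Tarski–Seidenberg theorem.

Conversely, 2-BID has all Boolean connectives, so it suffices to define $\{\rho\in\mathcal D(X):f(\rho)\ge0\}$ for a real polynomial $f$. Homogenizing with $\operatorname{tr}\rho=1$ gives $f(\rho)=\operatorname{tr}(A\rho^{\otimes d})$ for some $d\ge1$ and Hermitian $A$. After scaling $f$ by a positive constant, $A=A_+-A_-$ for effects $A_\pm$.

Place these effects on fresh copies $Y_1,\dots,Y_d$ of $X$, and consider

$$\exists Y_1\cdots Y_d.\ \Big(\big(\mathbf D[Y_1]*\cdots*\mathbf D[Y_d]\big)\wedge\bigwedge_i[X\doteq Y_i]\wedge[A_-\lesssim A_+]\Big).$$

The first two conjuncts say exactly that $Y_1\cdots Y_d$ is in the state $\rho^{\otimes d}$, and such an extension always exists. The last conjunct then says $f(\rho)\ge0$. ∎
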